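\documentclass[11pt,twoside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conjecture}{Conjecture}
\newtheorem*{atheorem}{Theorem \ref{thmLinear}}
\newtheorem*{btheorem}{Theorem \ref{thmNormal}}
\newtheorem*{ctheorem}{Theorem \ref{thmCollapse}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\FF{\mathbb{F}}
\newcommand\Ap{\mathcal{A}_p}
\newcommand\Sp{\mathcal{S}_p}
\newcommand\Op{\mathcal{O}_p}
\newcommand\K{\mathcal{K}}
\newcommand\N{\mathcal{N}}
\newcommand\LL{\mathcal{L}}
\newcommand\GL{\mathrm{GL}}
\newcommand\SL{\mathrm{SL}}
\newcommand\PSL{\mathrm{PSL}}
\newcommand\Id{\mathrm{Id}}
\newcommand\ta{\mathsf{a}}
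\newcommand\tb{\mathsf{b}}
\newcommand\tc{\mathsf{c}}
\newcommand\td{\mathsf{d}}

\begin{document}

\title[The finite space version of Webb's conjecture]{The finite space version of Webb's conjecture on the posets of $p$-subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We investigate the orbit posets $\Ap(G)'/G$ and $\Sp(G)'/G$ of chains of $p$-subgroups of a finite group $G$ as finite topological spaces. K.I. Piterman conjectured that $\Ap(G)'/G$ is always contractible, which would strengthen Symonds' solution of Webb's conjecture. We disprove this at every prime: it fails for the simple groups $\PSL_n(q)$ in characteristic $p$ for all $n\geq 49$, and it fails for groups with a non-trivial normal $p$-subgroup. We also prove a strengthening which does hold: for every finite group, both orbit posets collapse to a point.
\end{abstract}

\maketitle

\section{Introduction}

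Let $G$ be a finite group and $p$ a prime dividing its order. The poset $\Sp(G)$ of non-trivial $p$-subgroups of $G$ goes back to K. Brown \cite{Bro75}, and its subposet $\Ap(G)$ of non-trivial elementary abelian $p$-subgroups to D. Quillen \cite{Qui78}. Their order complexes $\K(\Sp(G))$ and $\K(\Ap(G))$ are homotopy equivalent, and much of the work on them has been driven by two conjectures about contractibility.

The first one is Quillen's. It predicts that these complexes are contractible only when the largest normal $p$-subgroup $\Op(G)$ is non-trivial. After the work of Aschbacher--Smith \cite{AS93}, Piterman--Smith \cite{PS25} and others, a proof for all groups and primes has been given in the recent preprint \cite{OAI26}. The second one is due to P. Webb \cite{Web87}, and says that the orbit space $|\K(\Sp(G))|/G$ is contractible for every $G$. It was proved by P. Symonds \cite{Sym98}. Other proofs, and extensions to fusion systems, can be found in \cite{Bux99,Lib08,Lin09,Ste23}.

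A finite poset is also a topological space in its own right, and its contractibility is a stronger property than that of its order complex. R.E. Stong \cite{Sto84} was the first to look at the posets of $p$-subgroups in this way. He showed that the finite space $\Sp(G)$ is contractible exactly when $\Op(G)\neq 1$, and asked if the same is true of $\Ap(G)$. E.G. Minian and K.I. Piterman \cite{MP18} found by computer a group of order $576$ for which it is not, with $p=2$.

Piterman \cite{Pit19} then turned to Webb's conjecture. Write $X'$ for the poset of non-empty chains of a poset $X$. Symonds' theorem is equivalent to the vanishing of all the homotopy groups of the finite spaces $\Sp(G)'/G$ and $\Ap(G)'/G$. Piterman observed that the first of them need not be contractible, already for $\PSL_3(2)$ and $p=2$. The second one was contractible in all the examples that he explored, and he proposed the following strong form of Webb's conjecture \cite[Section 3]{Pit19}.

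\begin{conjecture}[Piterman]
For every finite group $G$ and every prime $p$ dividing $|G|$, the finite space $\Ap(G)'/G$ is contractible.
\end{conjecture}

He proved it in several cases, among them when $|G|$ is not divisible by $p^5$, when $\Ap(G)$ is contractible, and when the $p$-rank of $G$ exceeds that of the center of a Sylow $p$-subgroup by at most one. He also proved that the smaller poset $\Ap(G)/G$ is always contractible.

The first goal of this paper is to disprove the conjecture. It fails at every prime, and it does so for the linear groups in their defining characteristic.

\begin{atheorem}
Let $q$ be a power of $p$ and let $n\geq 49$. Let $G$ be a group with $\SL_n(q)\leq G\leq \GL_n(q)$, or the quotient of such a group by a subgroup of scalar matrices. Then $\Ap(G)'/G$ is not contractible. Moreover, its core has at least $q^{\,n^2/8-O(n^{3/2})}$ points, where the implied constant is absolute.
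\end{atheorem}

Recall that a finite space is contractible if and only if its core is a single point. For the general linear groups of large dimension the answer is complete: if $n\geq 49$, the conjecture holds for $\GL_n(q)$ at $p$ if and only if $p\nmid q$ (Corollary \ref{coroGL}).

The groups above have $\Op(G)=1$. Our second family shows that a normal $p$-subgroup does not help.

\begin{btheorem}
Let $p$ be any prime, let $M=\FF_p^3$ and $N=M\oplus M^*$, and let
\[G=(N\otimes N)\rtimes(\SL_3(p)\times \SL_3(p)).\]
Then $\Sp(G)$ is contractible, but neither $\Ap(G)'/G$ nor $\Ap(G)$ is contractible.
\end{btheorem}

Thus the answer to Stong's question remains negative after passing to conjugacy classes of chains, and this happens at every prime.

The second goal of the paper is to find a finite space version of Webb's conjecture which is true. Piterman's conjecture asks to reduce $\Ap(G)'/G$ to a point by removing beat points. Barmak and Minian \cite{BM08} introduced the more general \emph{weak points}, and a finite space is \emph{collapsible} if it can be reduced to a point by removing those. In the last section we prove that weak points always suffice.

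\begin{ctheorem}
Let $G$ be a finite group, $p$ a prime dividing $|G|$, and $X=\Ap(G)$ or $\Sp(G)$. Then the finite space $X'/G$ is collapsible, and so is the regular CW-complex $|\K(X)|/G$.
\end{ctheorem}

The closest earlier result is due to B. Steinberg \cite{Ste23}, who collapsed the orbit space of a different complex, formed by the chains of $p$-subgroups which are normal in their largest term. Collapsibility is not a homotopy invariant, so it does not pass from that complex to those of Brown and Quillen. Our proof combines the Sylow argument used in \cite{Sym98,Ste23} with Quillen's contraction $E\leq EZ\geq Z$ \cite{Qui78}, and does not assume Symonds' theorem.

Both families of counterexamples rest on a criterion, Proposition \ref{propRigid}, which shows that certain points survive in the core without computing it. None of our proofs uses a computer or the classification of the finite simple groups. We make no claim that the bound $49$ is optimal, and we do not know whether there are solvable counterexamples.

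Throughout the paper, groups and posets are finite.

\section{Preliminaries on finite spaces and orbit posets}

We begin with the facts on finite spaces that we need. They can be found in \cite{Bar11,BM08,Sto66}.

A poset is given the topology whose open sets are the down-sets. The continuous maps are then the order-preserving ones, and two maps $f\leq g$ are homotopic. A point $x$ is an \emph{up beat point} if the set of elements strictly above it has a minimum, and a \emph{down beat point} if the set of elements strictly below it has a maximum. Removing a beat point gives a strong deformation retract, and for an up beat point the retraction $r$ satisfies $r(y)\geq y$ for all $y$. Removing beat points until none is left produces a \emph{core}. Two finite spaces are homotopy equivalent if and only if their cores are isomorphic. A point $x$ is a \emph{weak point} if the elements strictly above it, or the elements strictly below it, form a contractible finite space. Beat points are weak points.

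Let $X$ be a $G$-poset. We write $G_\sigma$ for the stabilizer of a chain $\sigma$ and $[\sigma]$ for its orbit, and we abbreviate $[\{u\}]$ to $[u]$. In $X'/G$ we have $[\sigma]\leq[\tau]$ if $\sigma^g\subseteq\tau$ for some $g\in G$. Comparable elements of the same orbit of $X$ are equal, so a chain meets each orbit at most once. Consequently $G_\sigma$ fixes every member of $\sigma$, and the elements below $[\sigma]$ correspond bijectively to the non-empty subsets of $\sigma$. In fact $X'/G$ is the face poset of the regular CW-complex $|\K(X)|/G$.

An equivariant order-preserving map $f:X\to Y$ induces a map $f_*:X'/G\to Y'/G$ by $f_*[\sigma]=[f(\sigma)]$. The next lemma is the equivariant form of a standard argument (see \cite{Bar11,Pit19}).

\begin{lemma}\label{lemmaHomotopy}
If $f\leq g$ are equivariant order-preserving maps $X\to Y$, then $f_*$ and $g_*$ are homotopic.
\end{lemma}

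\begin{proof}
Take $x$ maximal with $f(x)\neq g(x)$. Let $f_1$ agree with $g$ on the orbit of $x$ and with $f$ elsewhere. If $y<x$ then $f(y)\leq f(x)\leq g(x)$, and if $y>x$ then $g(x)\leq g(y)=f(y)$. Hence $f_1$ is order-preserving and $f(\sigma)\cup f_1(\sigma)$ is a chain for every chain $\sigma$. The map $[\sigma]\mapsto[f(\sigma)\cup f_1(\sigma)]$ lies above both $f_*$ and $(f_1)_*$. Since $f_1\leq g$ and these two maps differ at fewer points than $f$ and $g$ do, we conclude by induction.
\end{proof}

Let $u\neq d$ be comparable elements of $X$, and let $\tau$ be a chain containing $u$. The group $G_\tau$ acts on the set
\[L(\tau,d)=\{d^g:\ g\in G_u \text{ and } \tau\cup\{d^g\}\text{ is a chain}\},\]
which depends only on $u$, $\tau$ and the $G_u$-orbit of $d$. The element $u$ will always be clear from the context.

\begin{definition}
The chain $\tau$ \emph{separates $u$ from $d$} if $L(\tau,d)$ is empty or consists of more than one $G_\tau$-orbit. We say that $d$ \emph{dominates} $u$ if no chain separates $u$ from $d$. A $G$-invariant subset $U\subseteq X$ is \emph{rigid} if, for every $u\in U$ and every $d\in X-\{u\}$ comparable with $u$, some chain contained in $U$ separates $u$ from $d$.
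\end{definition}

Domination means that the link of $[u]$ in $|\K(X)|/G$ is a cone with apex $[\{u,d\}]$. Dominated vertices were studied by Barmak and Minian \cite{BM12} for simplicial complexes and by K. Tanaka \cite{Tan17} for $\Delta$-complexes. We prove the two properties that we use.

\begin{lemma}\label{lemmaDomination}
Let $X$ be a $G$-poset.
\begin{enumerate}
\item If $u$ is dominated and $X_1$ is the complement of its orbit, then the inclusion $X_1'/G\hookrightarrow X'/G$ is a homotopy equivalence.
\item If no element of $X$ is dominated, then every order-preserving map $h:X'/G\to X'/G$ with $h\geq\Id$ fixes all the points $[u]$, $u\in X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $d$ dominate $u$. Put $h[\tau]=[\tau]$ if $\tau\subseteq X_1$. Any other orbit has a representative $\tau$ containing $u$, which is unique up to the action of $G_u$. In that case put $h[\tau]=[\tau\cup\{d_0\}]$ with $d_0\in L(\tau,d)$. This is well defined because $L(\tau,d)$ is a single $G_\tau$-orbit. It is order-preserving because $h\geq \Id$ and $L(\tau,d)\subseteq L(\sigma,d)$ whenever $u\in\sigma\subseteq\tau$. Let $r[\tau]$ be obtained from $h[\tau]$ by deleting the conjugate of $u$, if there is one. Then $r$ is a retraction onto $X_1'/G$ and $r\leq h\geq\Id$.

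(2) Suppose that $h[u]>[u]$. Then $h[u]\geq[\{u,d\}]$ for some $d\neq u$, and we show that $d$ dominates $u$. Let $\tau$ be a chain containing $u$, and write $h[\tau]=[\rho]$ with $\rho\supseteq\tau$. As $h[\tau]\geq h[u]$, the chain $\rho$ contains $u^g$ and $d^g$ for some $g\in G$. Necessarily $u^g=u$, so $d_0=d^g$ belongs to $L(\tau,d)$.

Given $d_1\in L(\tau,d)$, write $h[\tau\cup\{d_1\}]=[\rho_1]$ with $\rho_1\supseteq \tau\cup\{d_1\}$. There is $g_1\in G$ with $\rho^{g_1}\subseteq\rho_1$. Since $\rho_1$ meets each orbit at most once, $g_1\in G_\tau$ and $d_0^{g_1}=d_1$. Hence $L(\tau,d)$ is a single orbit.
\end{proof}

\begin{proposition}\label{propRigid}
If $U$ is a rigid subset of the $G$-poset $X$, then the core of $X'/G$ has at least $|U/G|$ points. In particular, $X'/G$ is not contractible if $U$ contains two distinct orbits.
\end{proposition}

\begin{proof}
The set $U$ is rigid in every invariant subposet which contains it, so its elements are not dominated there. By Lemma \ref{lemmaDomination}(1) we may remove orbits of dominated elements one at a time, and assume that $X$ has none.

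Now remove up beat points from $X'/G$ for as long as possible, and call the result $Z$. The retraction onto $Z$ lies above the identity, so $Z$ contains $[u]$ for every $u\in X$, by Lemma \ref{lemmaDomination}(2). These points are minimal. If $[\tau]\in Z$ and $|\tau|\geq 2$, no element strictly below $[\tau]$ lies above all the $[u]$ with $u\in\tau$. Therefore $Z$ has no down beat points either, and it is a core.
\end{proof}

\section{The linear groups and the answer to Piterman's conjecture}

In this section $k=\FF_q$ has characteristic $p$, $V$ is a $k$-vector space of dimension $n$, and $\SL(V)\leq G\leq\GL(V)$. We first replace subgroups by algebras. Let $\N$ be the $G$-poset of non-zero subspaces $D\subseteq\mathrm{End}(V)$ which are closed under products, are commutative, and satisfy $y^p=0$ for all $y\in D$.

\begin{lemma}\label{lemmaAlgebras}
The finite spaces $\Ap(G)'/G$ and $\N'/G$ are homotopy equivalent.
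\end{lemma}

\begin{proof}
For $D\in\N$, the set $\iota(D)=1+D$ is an elementary abelian $p$-subgroup of $\SL(V)$. For $E\in\Ap(G)$, let $\pi(E)$ be the span of the elements $e-1$ with $e\in E$. It belongs to $\N$, because $(e-1)(f-1)=(ef-1)-(e-1)-(f-1)$ and the $p$-th power map is additive on commuting matrices. Both maps are equivariant and order-preserving, $\pi\iota=\Id$ and $\iota\pi\geq \Id$. Apply Lemma \ref{lemmaHomotopy}.
\end{proof}

Our rigid set will consist of some maximal elements of $\N$ with few automorphisms, together with the lines spanned by their generators. We obtain them from a graph. Encoding a graph without short cycles in a nilpotent structure is an old device (see \cite{HL74,Mek81}).

Fix $m\geq 11$. Take the complete graph on $\{1,2,3,4\}$, and subdivide the edge $13$ with one new vertex, the edge $34$ with two, and the edge $12$ with $m-7$. The resulting graph $\Lambda$ has $m$ vertices and $m+2$ edges. All its degrees are $2$ or $3$, and it has no cycles of length $3$ or $4$. It has no non-trivial automorphism, because the three subdivided edges have different lengths, so that each of the pairs $\{1,2\}$, $\{1,3\}$, $\{3,4\}$ is preserved.

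Let $B_0$ be the quotient of the polynomial ring $k[x_v:v\in\Lambda]$ by the squares $x_v^2$, the products $x_ux_v$ with $u,v$ adjacent, and all the monomials of degree $3$. Then
\[B_0=k\oplus W\oplus S_0,\qquad \dim B_0=\binom m2-1,\]
where $W$ has basis $\{x_v\}$, and $S_0$ has a basis formed by the $x_ux_v$ with $u,v$ distinct and non-adjacent.

To reach all large dimensions we factor out a subspace of $S_0$. Put $a=\lfloor m/2\rfloor-1$ and $b=m-2-a$, so that $4\leq a\leq b$ and $a\leq m-7$. Let $A_1$ be a set of $a$ consecutive new vertices on the edge $12$, and let $A_2$ be the set of the $b$ vertices which are neither in $A_1$ nor adjacent to it. The coefficients of the monomials $x_ux_v$ with $u\in A_1$ and $v\in A_2$ form an $a\times b$ matrix, which we call the \emph{block} of an element of $S_0$.

There is a space of $a\times b$ matrices of dimension $b(a-3)$ whose non-zero elements have rank at least $4$. This is the construction of Delsarte \cite{Del78}: restrict the maps $t\mapsto\sum_{i=0}^{a-4}c_it^{q^i}$, with $c_i\in\FF_{q^b}$, to an $a$-dimensional $k$-subspace of $\FF_{q^b}$, and note that a non-zero map of this form has at most $q^{a-4}$ roots. Let $C\leq S_0$ be the corresponding space of combinations of the monomials of the block. For each subspace $R\leq C$, define
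\[S=S_0/R,\qquad J=J_R=W\oplus S,\qquad B=B_0/R=k\oplus J.\]
Note that $J^2=S$ and $JS=0$.

\begin{lemma}\label{lemmaB}
The algebra $J$ has the following properties.
\begin{enumerate}
\item For every vertex $v$ and every $y\in W$, the map $S_0\to S$ is injective on $x_vW+yW$.
\item If $y\in J$ does not belong to $kx_v+S$, then $\dim(x_vB+yB)>m+1$.
\item If $R,R'\leq C$, every algebra isomorphism $J_R\to J_{R'}$ sends each $x_v$ to a non-zero multiple of $x_v$ modulo $J_{R'}^2$. In particular, an automorphism of $J$ preserves every subspace $kx_ux_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $y=\sum c_ux_u$ and $y'=\sum c'_ux_u$. The block of $yy'$ has entries $c_uc'_w+c'_uc_w$, so its rank is at most $2$. The block of an element of $x_vW$ is supported on one row or one column. Hence the block of an element of $x_vW+yW$ has rank at most $3$, and the only such element in $R$ is $0$.

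(2) Write $y\equiv y_1=\sum c_ux_u$ modulo $S$, and choose $w\neq v$ with $c_w\neq0$. The elements $x_v,y$ are independent modulo $S$, and $x_vB+yB$ also contains $x_vW+y_1W\subseteq S$. By (1), the dimension of the latter space can be computed in $S_0$. We have $\dim x_vW\geq m-4$. There are at least $m-5$ vertices $u\neq v,w$ which are not adjacent to $w$. For each of them, the monomial $x_wx_u$ occurs in $y_1x_u$, but it does not occur in $x_vW$, nor in $y_1x_{u'}$ for any other such vertex $u'$. Therefore
\[\dim(x_vB+yB)\geq 2+(m-4)+(m-5)=2m-7>m+1.\]

(3) For $y\in W$ let $\mathrm{Ann}(y)=\{y'\in W:yy'=0\}$. By (1), this space can be computed in $B_0$. The space $\mathrm{Ann}(x_v)$ is spanned by $x_v$ and the $x_w$ with $w$ adjacent to $v$, so its dimension is at least $3$.

Suppose that the support $T$ of $y=\sum c_ux_u$ has at least two vertices. The element $y'=\sum c'_ux_u$ lies in $\mathrm{Ann}(y)$ if and only if $c_uc'_w+c'_uc_w=0$ for all distinct non-adjacent $u,w$. So, for $w\notin T$, we have $c'_w=0$ unless $w$ is adjacent to all of $T$; and for non-adjacent $u,w\in T$, the coefficient $c'_u$ determines $c'_w$. It follows that $\dim\mathrm{Ann}(y)\leq i+j$, where $i$ is the number of common neighbors of $T$, and $j$ is the number of components of the complement of the graph induced on $T$. Since $\Lambda$ has no $4$-cycles, $i\leq1$. Since it has no triangles, $j\leq2$, and $j=1$ if $i=1$. Thus $\dim\mathrm{Ann}(y)\leq2$.

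We conclude that the map induced by an isomorphism on $W=J/J^2$ permutes the lines $kx_v$. This permutation preserves the relation $x_ux_v=0$, so it is an automorphism of $\Lambda$, and hence trivial. The last assertion follows because $JS=0$.
\end{proof}

Suppose now that $\dim B=n$. We identify $V$ with $B$, and each element of $J$ with the operator of multiplication by it. Then $J\in\N$, as it is spanned by commuting operators of square zero. The centralizer of $J$ in $\mathrm{End}(V)$ is $B$, whose nilpotent elements are those of $J$. Hence $J$ is maximal in $\N$. The same is true of the algebra $J^t$ of its transposes with respect to some basis. The lines $kx_v$ are minimal in $\N$.

\begin{proposition}\label{propLinearRigid}
The set $U_R$ of all $\GL(V)$-conjugates of $J$, of $J^t$ and of the lines $kx_v$ is a rigid subset of the $G$-poset $\N$.
\end{proposition}

\begin{proof}
Since $G$ is normal in $\GL(V)$, it is enough to check the condition at $J$, at $J^t$ and at $kx_v$.

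Let $D\in\N$ with $D<J$. If $D+S=J$, then $D\supseteq D^2=J^2=S$ and $D=J$. So there is a vertex $v$ with $x_v\notin D+S$. The stabilizer of $J$ acts on it by algebra automorphisms, and by Lemma \ref{lemmaB}(3) none of them carries $D$ to an algebra containing $x_v$. Hence $L(\{kx_v<J\},D)$ is empty. The same argument applies to $J^t$, and $kx_v^t\in U_R$ because a matrix is similar to its transpose.

Now let $x=x_v$ and let $D\in\N$ with $D>kx$. Choose a $\GL(V)$-conjugate $J_1$ of $J^t$ containing $x$. If $L(\{kx<J\},D)$ or $L(\{kx<J_1\},D)$ is empty, we are done. Otherwise we may assume that $D\leq J$ and that a conjugate of $D$ is contained in $J_1$.

We claim that $D=kx\oplus kz$ for some non-zero $z\in S$. The operators of $J$ vanish on $S$, which has codimension $m+1$ in $V$. Transposing, $\dim J_1V\leq m+1$, and therefore $\dim DV\leq m+1$. By Lemma \ref{lemmaB}(2), $D=kx\oplus(D\cap S)$. Let $\varepsilon:B\to k$ be the projection with kernel $J$. A non-zero element $z\in S$ acts as the operator $y\mapsto\varepsilon(y)z$, with kernel $J$ and image $kz$. The elements of $J$ outside $S$ have rank at least $2$. So all the operators of rank one in $J$ have the same kernel, and all those in $J_1$ have the same image. This forces $\dim(D\cap S)=1$, as claimed.

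Say that two non-zero elements of $S$ are \emph{of the same kind} if both of them, or neither of them, belong to $xW$. Let $z'$ be of the same kind as $z$. We show that
\begin{equation}\label{eqSameKind}
kx\oplus kz'\in L(\{kx<J\},D).
\end{equation}
Take a neighbor $w$ of $v$. As a module over $k[x]/(x^2)$,
\[V=(k1\oplus kx)\oplus kx_w\oplus V_0,\qquad\text{where } V_0=S\oplus\bigoplus_{u\neq v,w}kx_u.\]
We have $xV_0=xW$ and $xS=0$. By the Jordan normal form, the automorphisms of the module $V_0$ are transitive on the non-zero vectors of $xV_0$, and also on the vectors killed by $x$ which lie outside $xV_0$. Choose one which sends $z$ to $z'$. Extend it to $g\in\GL(V)$ by the identity on $k1\oplus kx$ and by a scalar on $kx_w$, chosen so that $\det g=1$. Then $g$ commutes with $x$ and $\varepsilon g=\varepsilon$. Thus $g\in G$ conjugates the operator $z$ to the operator $z'$, which proves \eqref{eqSameKind}.

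Finally, each kind contains two linearly independent monomials. Indeed, by Lemma \ref{lemmaB}(1), we can take two non-zero monomials $x_vx_u$, $x_vx_{u'}$ for one kind, and two non-zero monomials $x_tx_u$, $x_tx_{u'}$ not involving $x_v$ for the other. By \eqref{eqSameKind} and Lemma \ref{lemmaB}(3), the set $L(\{kx<J\},D)$ has two distinct elements which are fixed by the stabilizer of the chain. So $\{kx<J\}$ separates $kx$ from $D$.
\end{proof}

\begin{theorem}\label{thmLinear}
Let $q$ be a power of $p$ and let $n\geq 49$. Let $G$ be a group with $\SL_n(q)\leq G\leq \GL_n(q)$, or the quotient of such a group by a subgroup of scalar matrices. Then $\Ap(G)'/G$ is not contractible. Moreover, its core has at least $q^{\,n^2/8-O(n^{3/2})}$ points, where the implied constant is absolute.
\end{theorem}

\begin{proof}
Factoring out a central subgroup of order prime to $p$ changes neither $\Ap(G)$ nor the orbits of its chains. So we may assume that $\SL_n(q)\leq G\leq \GL_n(q)$.

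We have $\dim B=\binom m2-1-\dim R$, and $\dim R$ takes all the values from $0$ to $b(a-3)$. For $m=11$ we have $b(a-3)=5$, which gives the dimensions $49,\ldots,54$. For $m\geq12$ we have $b(a-3)\geq2b\geq m-2$, which gives all the dimensions from $\binom{m-1}2$ to $\binom m2-1$. As $\binom{11}2=55$, every $n\geq49$ occurs. The set $U_R$ has more than one orbit, so the first assertion follows from Lemma \ref{lemmaAlgebras} and Propositions \ref{propRigid} and \ref{propLinearRigid}.

For the second one, let $n$ be large and take $m=\lceil\sqrt{3n}\,\rceil$. Then
\[r:=\binom m2-1-n=\frac n2+O(\sqrt n),\qquad c:=\dim C=\frac{3n}4+O(\sqrt n).\]
There are at least $q^{r(c-r)}$ subspaces $R\leq C$ of dimension $r$, and the union of the corresponding sets $U_R$ is rigid. If $J_R$ and $J_{R'}$ are conjugate, then Lemma \ref{lemmaB}(3) shows that $R'$ is obtained from $R$ by rescaling the variables. Hence this union has at least $q^{r(c-r)}/(q-1)^m$ orbits. Since $r(c-r)=n^2/8+O(n^{3/2})$, Proposition \ref{propRigid} gives the bound.
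\end{proof}

In the other characteristics the general linear groups do satisfy the conjecture, because of the well-known control of the fusion of their elementary abelian subgroups.

\begin{corollary}\label{coroGL}
Let $n\geq49$, let $q$ be any prime power, let $G=\GL_n(q)$, and let $p$ be a prime dividing $|G|$. Then $\Ap(G)'/G$ is contractible if and only if $p\nmid q$.
\end{corollary}

\begin{proof}
By Theorem \ref{thmLinear} we may suppose that $p\nmid q$. Let $e$ be the order of $q$ modulo $p$ and let $s=\lfloor n/e\rfloor$. Write $\FF_q^n=(\FF_{q^e})^s\oplus\FF_q^{n-es}$, and let $A=(\mu_p)^s\leq G$, where $\mu_p\leq\FF_{q^e}^\times$ has order $p$.

If $E$ is an elementary abelian $p$-group, its $\FF_q$-representations are semisimple. The non-trivial irreducible ones are the modules $\FF_{q^e}$ given by the non-trivial characters $\chi:E\to\mu_p$, with $\chi$ determined up to replacing it by $\chi^{q^i}$. It follows that every element of $\Ap(G)$ has a conjugate in $A$. It also follows that two $G$-conjugate homomorphisms $E\to A$ differ by permuting the coordinates and applying powers of the Frobenius map to them, so they are conjugate under $N_G(A)$.

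Consequently, every orbit of chains has a representative $\sigma$ in $\Ap(A)$, and $h[\sigma]=[\sigma\cup\{A\}]$ is a well-defined order-preserving map. It satisfies $[\sigma]\leq h[\sigma]\geq[A]$.
\end{proof}

\section{Groups with a normal $p$-subgroup and Stong's question}

In this section $M=\FF_p^3$, $N=M\oplus M^*$ and $K=\SL_3(p)$. We put
\[H=K\times K,\qquad V=N\otimes N,\qquad G=V\rtimes H.\]
We will compare $\Ap(G)$ with a poset built from two copies of the projective plane of $M$.

A \emph{point} is a one-dimensional subspace $x$ of $M$, and a \emph{line} is a one-dimensional subspace $\ell$ of $M^*$. Their annihilators are denoted by $x^\perp\leq M^*$ and $\ell^\perp\leq M$. The pair $(x,\ell)$ is a \emph{flag} if $x\leq\ell^\perp$. A flag determines the group $T_{x\ell}\leq K$ of order $p$ formed by the maps $v\mapsto v+\lambda(v)e$ with $\lambda\in\ell$ and $e\in x$. Two such groups commute if and only if their flags share the point or the line. So a family of them which commute pairwise generates one of the groups $1$, $T_{x\ell}$, $T_x$, $T_\ell$, where $T_x$ is generated by all those with point $x$, and $T_\ell$ by all those with line $\ell$.

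Call a subspace $W\leq N$ \emph{homogeneous} if $W=(W\cap M)\oplus(W\cap M^*)$. Let $Y$ be the $K$-poset of pairs $(F,W)$, ordered by inclusion in both coordinates, where $F$ is one of the groups just listed and $W$ is homogeneous with $[N,F]\leq W\leq C_N(F)$. It has a minimum $0=(1,0)$. We identify a point $x$ with $(1,x)$ and a line $\ell$ with $(1,\ell)$. Let $Y^+$ be the set of elements with $F\neq1$. It consists of six orbits:
\[
\begin{array}{lll}
\ta_{x\ell}=(T_{x\ell},\,x\oplus\ell), & \tb_{x\ell}=(T_{x\ell},\,x\oplus x^\perp), & \tb^*_{x\ell}=(T_{x\ell},\,\ell^\perp\oplus\ell),\\[3pt]
\tc_{x\ell}=(T_{x\ell},\,\ell^\perp\oplus x^\perp),\quad & \td_x=(T_x,\,x\oplus x^\perp),\quad & \td^*_\ell=(T_\ell,\,\ell^\perp\oplus\ell).
\end{array}
\]
We refer to them as the \emph{types} $\ta,\tb,\tb^*,\tc,\td,\td^*$. The order on $Y^+$ is generated by
\[\ta_{x\ell}<\tb_{x\ell}<\tc_{x\ell},\qquad \ta_{x\ell}<\tb^*_{x\ell}<\tc_{x\ell},\qquad \tb_{x\ell}<\td_x,\qquad \tb^*_{x\ell}<\td^*_\ell.\]
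The elements of types $\tc$, $\td$ and $\td^*$ are maximal in $Y$. An element indexed by a flag has the same stabilizer as the flag.

Call $(F,W)$ \emph{tight} if $W=[N,F]$. The tight elements are $0$ and those of types $\ta$, $\td$ and $\td^*$. Let $\LL\subseteq Y\times Y$ be the $H$-poset of pairs $(\alpha,\beta)\neq(0,0)$ such that, if one coordinate is $0$, the other one is tight.

\begin{lemma}\label{lemmaModel}
If $\Ap(G)'/G$ is contractible, then so is $\LL'/H$.
\end{lemma}

\begin{proof}
Define an $H$-equivariant order-preserving map $\iota:\LL\to\Ap(G)$ by
\[\iota\big((F_1,W_1),(F_2,W_2)\big)=(W_1\otimes W_2)\times F_1\times F_2.\]
We construct a map in the other direction.

An element $t\in K$ of order $p$ determines a flag $(x,\ell)$, which is preserved by $C_K(t)$. If $t$ is a transvection, it is the flag with $t\in T_{x\ell}$. Otherwise $t$ has a single Jordan block, and it is the unique flag fixed by $t$. Put $T(t)=T_{x\ell}$. In both cases the elements of $T(t)$ are polynomials in $t$, and $C_N(t)\leq C_N(T(t))$.

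Call $t=(t_1,t_2)\in H$ \emph{mixed} if both $t_1$ and $t_2$ have order $p$. In that case, let $Q(t)$ be the product of the normal Sylow $p$-subgroups of the stabilizers of their two flags. It contains every $p$-subgroup of $C_H(t)$, and $C_V(Q(t))\neq0$.

Let $E\in\Ap(G)$, with image $\overline E$ in $H$. Define
\[W(E)=(E\cap V)+\sum_{t\in \overline E\text{ mixed}}C_V(Q(t)).\]
This is a subspace of $C_V(\overline E)$. Let $F_1$ be generated by the groups $T(t)$ with $1\neq(t,1)\in\overline E$, which commute pairwise. Then $W(E)\leq C_N(F_1)\otimes N$. Let $W_1$ be the smallest homogeneous subspace such that $[N,F_1]\leq W_1$ and $W(E)\leq W_1\otimes N$. Since $W_1\leq C_N(F_1)$, we have $(F_1,W_1)\in Y$. Define $(F_2,W_2)$ symmetrically, and put $\pi(E)=((F_1,W_1),(F_2,W_2))$.

If $W(E)\neq0$, both coordinates of $\pi(E)$ are non-zero. If $W(E)=0$, both are tight, and they are not both zero because $\overline E$ is non-trivial and has no mixed elements. So $\pi(E)\in\LL$. The map $\pi$ is order-preserving, and it is equivariant when $G$ acts on $\LL$ through $H$.

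We also have $\pi\iota\geq\Id$. Indeed, $\pi\iota$ does not change the groups $F_i$. If $W_1$ and $W_2$ are both non-zero, they are the smallest subspaces whose tensor product contains $W_1\otimes W_2$, and otherwise $W_i=[N,F_i]$ for $i=1,2$. By Lemma \ref{lemmaHomotopy}, the identity of $\LL'/H$ factors up to homotopy through $\Ap(G)'/G$.
\end{proof}

Let $Y_0\subseteq Y$ consist of $Y^+$, the points and the lines. The next lemma takes place in the $K$-poset $Y$.

\begin{lemma}\label{lemmaPlane}
Let $\alpha,\delta\in Y$.
\begin{enumerate}
\item If $\alpha\in Y_0\cup\{0\}$ and $\delta>\alpha$, then $\alpha$ is separated from $\delta$ by a chain in $Y_0\cup\{0\}$ with minimum $\alpha$.
\item If $\alpha,\delta\in Y^+$ and $\delta<\alpha$, then $\alpha$ is separated from $\delta$ by a chain in $Y_0$ with maximum $\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $\alpha\in Y^+$, so that it has type $\ta$, $\tb$ or $\tb^*$. Its stabilizer fixes $\delta$. By the description of the order, some maximal element $\mu>\alpha$ is not comparable with $\delta$, and then $L(\{\alpha<\mu\},\delta)$ is empty.

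Suppose now that $\alpha$ is $0$, a point or a line. It lies below elements of types $\td$ and $\td^*$. We may assume that $\delta$ has conjugates below both of them, since otherwise we get an empty set $L$. Then $\delta$ is one of $x$, $\ell$, $(1,x\oplus\ell)$ or $\ta_{x\ell}$, for some flag $(x,\ell)$.

In the first three cases take $\tau=\{\alpha<\tc_{x\ell}\}$. The element $\delta\in L(\tau,\delta)$ is fixed by $K_\tau$. One of $x$, $\ell$ occurs in $\delta$ but not in $\alpha$. Replacing it by another point of $\ell^\perp$, or by another line of $x^\perp$, gives a second element of $L(\tau,\delta)$. So there is more than one orbit.

In the last case assume, by duality, that $\alpha$ is $0$ or a point. Choose a point $y\geq\alpha$ and a flag $(x',\ell')$ with $y\leq\ell'^\perp$ and $y\neq x'$. The only element of type $\ta$ comparable with $\tc_{x'\ell'}$ is $\ta_{x'\ell'}$, and it is not comparable with $y$. Hence $L(\{\alpha,y,\tc_{x'\ell'}\},\delta)$ is empty.

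(2) If $\alpha$ has type $\tb$, $\tb^*$ or $\tc$, its stabilizer fixes $\delta$. Some point or line $y<\alpha$ is not comparable with $\delta$, and $L(\{y<\alpha\},\delta)$ is empty.

By duality, it remains to consider $\alpha=\td_x$. Choose distinct lines $\ell,\ell'\leq x^\perp$. If $\delta$ has type $\tb$, then $L(\{\ell<\td_x\},\delta)$ contains $\tb_{x\ell}$ and $\tb_{x\ell'}$, and the stabilizer of the chain fixes the first of them. If $\delta$ has type $\ta$, then $L(\{\ell<\tb_{x\ell'}<\td_x\},\delta)$ is empty, because $\ta_{x\ell'}$ is not comparable with $\ell$.
\end{proof}

\begin{theorem}\label{thmNormal}
Let $p$ be any prime, let $M=\FF_p^3$ and $N=M\oplus M^*$, and let
\[G=(N\otimes N)\rtimes(\SL_3(p)\times \SL_3(p)).\]
Then $\Sp(G)$ is contractible, but neither $\Ap(G)'/G$ nor $\Ap(G)$ is contractible.
\end{theorem}

\begin{proof}
The inequalities $P\leq PV\geq V$ contract $\Sp(G)$. If $\Ap(G)$ were contractible, then $\Ap(G)'/G$ would be contractible too, by \cite[Section 5]{Pit19}. So, by Lemma \ref{lemmaModel} and Proposition \ref{propRigid}, it suffices to prove that
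\[U=(Y_0\times Y_0)\cup\{(\alpha,0),\,(0,\alpha):\alpha\text{ of type }\ta\}\]
is rigid in the $H$-poset $\LL$. Let $u=(\alpha,\beta)\in U$, and let $D=(\delta,\epsilon)\in\LL$ be comparable with $u$ and different from it. Note that $H_u=K_\alpha\times K_\beta$, and that $\LL$ and $U$ are symmetric in the two coordinates.

Suppose first that $D>u$. By symmetry there are three cases.
\begin{itemize}
\item \emph{$\delta>\alpha$, $\epsilon>\beta$ and $\beta\neq0$.} Since $\alpha$ is not maximal, it lies below maximal elements of at least two of the types $\tc,\td,\td^*$. Choose one of them, $\mu$, which is not conjugate to $\delta$. No $H_u$-conjugate of $D$ is comparable with $(\mu,\beta)$, so $\{u<(\mu,\beta)\}$ separates $u$ from $D$.
\item \emph{$\delta>\alpha$ and $\epsilon=\beta\neq0$.} Take the chain $\tau$ given by Lemma \ref{lemmaPlane}(1). Then $\tau\times\{\beta\}$ is contained in $U$ and separates $u$ from $D$.
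\item \emph{$\delta>\alpha$ and $\epsilon=\beta=0$.} Here $\alpha=\ta_{x\ell}$, and $\delta$ has type $\td$ or $\td^*$. No conjugate of $D$ is comparable with $(\tc_{x\ell},\tc_{x\ell})$, which is an element of $U$ above $u$.
\end{itemize}

Suppose now that $D<u$. The elements $(\ta_{x\ell},0)$ and $(0,\ta_{x\ell})$ are minimal in $\LL$, so $\alpha,\beta\in Y_0$. By symmetry we may assume that $\delta<\alpha$. There are four cases. In the first three we give an element $u_0<u$ of $U$ which is not comparable with any $H_u$-conjugate of $D$, so that $\{u_0<u\}$ separates $u$ from $D$.
\begin{itemize}
\item \emph{$\alpha$ is a point or a line.} Then $\delta=0$, so $\epsilon$ and $\beta$ lie in $Y^+$. Take $u_0=(\alpha,y)$, with $y<\beta$ a point.
\item \emph{$\alpha\in Y^+$ and $\delta\notin Y^+$.} Take $u_0=(\ta_{x\ell},0)$, with $\ta_{x\ell}\leq\alpha$. It is minimal in $\LL$, and no conjugate of $D$ is greater than or equal to it.
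\item \emph{$\delta\in Y^+$ and $\epsilon<\beta$.} Take $u_0=(y,\beta)$, with $y<\alpha$ a point.
\item \emph{$\delta\in Y^+$ and $\epsilon=\beta$.} The chain $\tau\times\{\beta\}$, with $\tau$ given by Lemma \ref{lemmaPlane}(2), separates $u$ from $D$.
\end{itemize}
This shows that $U$ is rigid.
\end{proof}

\section{The collapsibility of the orbit posets}

From now on $G$ is an arbitrary finite group of order divisible by $p$, and $X$ is either $\Ap(G)$ or $\Sp(G)$. In this section we allow the empty chain, whose stabilizer is $G$. For a $p$-group $T$, we denote by $\Omega_1(Z(T))$ the subgroup of its central elements of order dividing $p$.

Let $\sigma$ be a chain of $X$ and let $T$ be a Sylow $p$-subgroup of $G_\sigma$. Then $T\neq1$: if $\sigma$ is non-empty, the center of its largest member is contained in $G_\sigma$. Put $Z=\Omega_1(Z(T))$. Let $P$ be the largest member of $\sigma\cup\{1\}$ which does not contain $Z$, and let $Q=PZ$.

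Since $Z$ normalizes $P$, the group $Q$ is a non-trivial $p$-group. If $X=\Ap(G)$, the largest member of $\sigma\cup\{1\}$ is a normal $p$-subgroup of $G_\sigma$ and so it lies in $T$. In that case $Z$ centralizes $P$, and $Q$ is elementary abelian. Thus $Q\in X$. The members of $\sigma$ above $P$ contain $Q$, so we obtain two chains
\[\sigma^-=\sigma-\{Q\},\qquad\sigma^+=\sigma\cup\{Q\},\]
one of which is $\sigma$.

\begin{lemma}\label{lemmaPairs}
The group $T$ is a Sylow $p$-subgroup of both $G_{\sigma^-}$ and $G_{\sigma^+}$. The pairs $([\sigma^-],[\sigma^+])$ form a partition of the set of orbits of chains of $X$.
\end{lemma}

\begin{proof}
An element of $G_{\sigma^-}$ which normalizes $T$ normalizes $Z$ and $P$, and hence $Q$. Therefore
\[T\leq N_{G_{\sigma^-}}(T)\leq G_{\sigma^+}\leq G_{\sigma^-},\]
and $T$ has the same normalizer in $G_{\sigma^-}$ as in $G_{\sigma^+}$. A $p$-subgroup of a finite group is Sylow if and only if it is Sylow in its normalizer. This gives the first assertion.

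It follows that we can run the construction with the same $T$ starting from either $\sigma^-$ or $\sigma^+$, and both give the same $P$ and $Q$. By Sylow's theorem, the pair $([\sigma^-],[\sigma^+])$ does not depend on the choice of $T$, nor on the representative of $[\sigma]$.
\end{proof}

Let $s$ be the number of members of $\sigma$ which do not contain $Z$. It is the same for $\sigma^-$ and $\sigma^+$. We define the \emph{weight} of the pair $([\sigma^-],[\sigma^+])$ as the triple $(-|T|,\,s,\,|\sigma^-|)$, and we compare weights lexicographically.

\begin{lemma}\label{lemmaWeight}
If $[\rho]>[\sigma^-]$ and $[\rho]\neq[\sigma^+]$, then the pair containing $[\rho]$ has strictly greater weight than $([\sigma^-],[\sigma^+])$.
\end{lemma}

\begin{proof}
We may assume that $\rho\supsetneq\sigma^-$, so that $G_\rho\leq G_{\sigma^-}$. If the Sylow $p$-subgroups of $G_\rho$ have smaller order than $T$, we are done. Otherwise, after conjugating $\rho$ by an element of $G_{\sigma^-}$, the group $T$ is a Sylow $p$-subgroup of $G_\rho$. If some member of $\rho-\sigma^-$ does not contain $Z$, the second entry of the weight increases. If all of them contain $Z$, then $\rho$ and $\sigma^-$ have the same $s$, $P$ and $Q$. In that case $\rho^-=\rho-\{Q\}$ contains $\sigma^-$, and it does so strictly because $\rho\neq\sigma^+$.
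\end{proof}

\begin{theorem}\label{thmCollapse}
Let $G$ be a finite group, $p$ a prime dividing $|G|$, and $X=\Ap(G)$ or $\Sp(G)$. Then the finite space $X'/G$ is collapsible, and so is the regular CW-complex $|\K(X)|/G$.
\end{theorem}

\begin{proof}
The empty chain is paired with the vertex $[\Omega_1(Z(S))]$, where $S$ is a Sylow $p$-subgroup of $G$. By Lemma \ref{lemmaWeight}, every other pair has greater weight. We remove those other pairs from $X'/G$ one at a time, in order of non-increasing weight.

When we reach $([\sigma^-],[\sigma^+])$, Lemma \ref{lemmaWeight} says that $[\sigma^+]$ is the only remaining element strictly above $[\sigma^-]$. By induction, the remaining elements form a down-set at every stage, that is, a subcomplex of $|\K(X)|/G$, and removing the pair is an elementary collapse of this subcomplex.

In the finite space, $[\sigma^-]$ is an up beat point. Once it is removed, the elements strictly below $[\sigma^+]$ form the poset of non-empty proper subsets of $\sigma^+$ other than $\sigma^-$. This poset is contractible, by means of
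\[\rho\subseteq\rho\cup\{Q\}\supseteq\{Q\}.\]
So $[\sigma^+]$ is a weak point, and we can remove it as well. At the end only the vertex $[\Omega_1(Z(S))]$ is left.
\end{proof}

By Theorems \ref{thmLinear} and \ref{thmNormal}, there is no prime at which the weak points in this proof can always be replaced by beat points.

\end{document}
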